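\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\eps}{\epsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Random soups and the dimension of their carpets, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nacu and Werner proved that the carpet of a subcritical, scale-invariant and translation-invariant Poisson soup of planar loops has a deterministic Hausdorff dimension, equal to its expectation dimension. We give a shorter proof. The second-moment method is applied to the carpet itself, along a sequence of scales at which the one-arm probability is automatically regular. No gluing of crossings across scales and no up-to-constants estimate is needed.
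\end{abstract}

\section{Introduction}

This note is about the size of the random fractals that remain when a self-similar Poisson collection of holes is cut out of a planar domain. We begin with a reminder of the model and of the way in which its dimension has been obtained so far.

\medbreak
{\bf Soups and carpets.}
Take a Poisson point process of loops whose law is invariant under translations and dilations, and erase from a domain $D$ the interiors of all the loops that $D$ contains. What can still be reached from $\partial D$ is called the carpet. Nacu and Werner \cite{NW} showed that for a subcritical soup, the carpet almost surely has Hausdorff dimension $2-\alpha$, where $\alpha$ is the exponent for the probability that a ring of radii $\eps$ and $1$ can be crossed without entering a loop. In other words, the dimension can be read off from first moments.

The motivating example is the Brownian loop-soup \cite{LW}, whose carpets are those of the simple conformal loop ensembles \cite{SW} and whose exponent is known from \cite{SSW}. For non-simple ensembles see \cite{MSW}, and for related questions in fractal percolation see \cite{BCJM}.

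\medbreak
{\bf The usual route.}
Crossing probabilities are submultiplicative, by independence. In \cite{NW}, a reverse inequality is proved by gluing crossings together, and this gives their value up to constants. The estimate is fed into a general dimension lemma, which is applied to an auxiliary ``approximate carpet''. The result is then made almost sure and transferred to the true carpet. Up-to-constants estimates remain the standard first step in such problems; see for instance the recent work \cite{Gao} on three-dimensional loop-soup clusters.

\medbreak
{\bf What is done here.}
We reprove the dimension theorem of \cite{NW} (Theorem~\ref{main} below) using submultiplicativity only. There are two main observations.
\begin{itemize}
\item The reverse inequality is there to bound a crossing probability $q(\eps/r)$ in terms of $q(\eps)$, and it is enough to have such a bound for \emph{some} sequence $\eps\to0$. For $\theta>0$, the ratio $q(t)/t^{\alpha+\theta}$ tends to infinity as $t\to0$, so it keeps breaking its own record. At a record scale, the bound holds by definition, with a loss $r^{-\theta}$ that does not affect the dimension.
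\item A path that stays outside a disk cannot be blocked by loops inside that disk. Hence the true carpet already has all the independence that is required, and no approximate carpet has to be introduced and then removed.
\end{itemize}
The remaining tools are Fekete's and Fatou's lemmas, the Cauchy--Schwarz inequality, Kolmogorov's $0$--$1$ law and one application of the FKG-Harris inequality. No result of \cite{NW} is used. That paper also contains the up-to-constants estimate and an expansion of $\alpha$ at low intensity. These are separate statements, which we neither need nor reprove.

Several ideas below are borrowed. The three independent rings in Lemma~\ref{two}, and the use of a circuit and of positive correlations near $\partial D$, come from \cite{NW}. The covering inequality in Lemma~\ref{lower} is the usual proof of the energy method (see \cite[Theorem 4.27]{MP}). Working at record scales is an old device, known in function theory under the name of P\'olya peaks \cite{Ed}. For deterministic sets, the principle that one-sided self-similarity can force the Hausdorff and box dimensions to agree is found in \cite{Fa}.

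\medbreak
Section 2 contains the definitions, and Section 3 the proof.

\section{Setup}

\subsection{Soups and carpets}

We write $\B(x,r)$ for the open disk of center $x$ and radius $r$, $\U$ for $\B(0,1)$, and $|S|$ for the diameter of a set $S$. A {\bf loop} is a Jordan curve $\gamma\subset\C$, and $O(\gamma)$ denotes its interior.

Let $\mu$ be a non-zero measure on loops that is invariant under translations and dilations. We suppose that it is locally finite: for each $r>0$, the loops of diameter greater than $r$ that lie in a given bounded set have finite mass. The {\bf soup} $\Gamma$ is a Poisson point process with intensity $\mu$, and $\Gamma_D$ is the set of its loops that are contained in $D$. As in \cite[Sections 2.3 and 3.1]{NW}, $D$ will be a bounded simply connected domain.

\begin{Definition}
A path is {\bf $D$-free} if it avoids $O(\gamma)$ for every $\gamma\in\Gamma_D$. The {\bf carpet} $G_D$ consists of those $x\in D$ all of whose neighborhoods are joined to $\partial D$ by a $D$-free path.
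\end{Definition}

The carpet is relatively closed in $D$. The exponent of \cite{NW} is defined through the event $A_\eps$ that some path from $0$ to $\partial\U$ avoids the interiors of all the loops of $\Gamma$ that are contained in the ring $\{\eps<|z|<1\}$.

We take the probability space to be complete, so that events asserting the existence of a path, being projections of measurable sets, are measurable. An event is {\bf decreasing} if it is preserved when loops are deleted. The FKG-Harris inequality for Poisson point processes \cite[Theorem 20.4]{LP} states that $P(E\cap E')\ge P(E)P(E')$ whenever $E$ and $E'$ are decreasing.

\subsection{Subcriticality}

Two loops {\bf cross} when each meets the interior of the other. Our hypothesis is the one made in \cite{NW}.

\medbreak
\noindent{\bf Subcriticality assumption.}
{\sl There is a positive probability that some loop $\ell$ (not required to belong to $\Gamma$) has $0\in O(\ell)$ and crosses no loop of $\Gamma$.}
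\medbreak

Given $R>2$, let $L(x,u)$ be the event that some loop $\ell\subset\B(x,Ru)$ with $\overline{\B}(x,u)\subset O(\ell)$ crosses no loop of $\Gamma$. Its probability $b$ does not depend on $x$ or $u$. The event in the assumption is a countable union of events $L(0,u)$ with varying $u$ and $R$, so we can fix $R$ once and for all in such a way that $b>0$.

\section{Dimensions}

\subsection{Preliminaries}

For $0<r<\rho$, let $H(x,r,\rho)$ be the event that a $\B(x,\rho)$-free path joins $\partial\B(x,r)$ to $\partial\B(x,\rho)$. For $r\ge\rho$, let it be the sure event. By invariance,
$$P(H(x,r,\rho))=q(r/\rho)$$
for a non-decreasing function $q$ that equals $1$ on $[1,\infty)$. The path can always be chosen to stay outside $\B(x,r)$, where the interiors of the loops of $\Gamma_{\B(x,r)}$ cannot meet it. Therefore
\begin{equation}\label{local}
H(x,r,\rho)\ \hbox{ depends only on }\ \Gamma_{\B(x,\rho)}\setminus\Gamma_{\B(x,r)}.
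\end{equation}

\begin{lemma}\label{exponent}
As $t\to0$, $\log q(t)/\log t$ converges to some $\alpha\in(0,\infty]$.
\end{lemma}

\begin{proof}
For $t,t'<1$, the event $H(0,tt',1)$ implies both $H(0,tt',t)$ and $H(0,t,1)$, and these are independent by (\ref{local}). Thus $q(tt')\le q(t)q(t')$. Since $q$ is monotone, Fekete's lemma shows that the limit exists and equals $\sup_{t<1}\log q(t)/\log t$. As $\mu\neq0$, for some small $t$ there is a positive probability that a loop of $\Gamma_\U$ surrounds $\overline\B(0,t)$. Then $q(t)<1$, so that $\alpha>0$.
\end{proof}

We will see in Section~\ref{zeroone} that in fact $\alpha\le1$.

\subsection{First moment estimates}

The next lemma shows that $\alpha$ describes the probability of being close to the carpet, and that it is the exponent of \cite{NW}.

\begin{lemma}\label{one}
Suppose that $\B(x,\rho)\subset D\subset\B(x,\rho')$. Then
\begin{align}
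\{d(x,G_D)<\eps\}&\subset H(x,\eps,\rho) &&\hbox{for all }\eps>0,\label{up}\\
\{d(x,G_D)<\eps\}&\supset H(x,\eps/2,\rho') &&\hbox{for all }\eps\le\rho.\label{down}
\end{align}
Moreover, $q(\eps)\le P(A_\eps)\le q(R\eps)/b$ for all $\eps<1/R$.
\end{lemma}

\begin{proof}
If $d(x,G_D)<\eps$, then a $D$-free path joins $\B(x,\eps)$ to $\partial D$. This path is also $\B(x,\rho)$-free, and (\ref{up}) follows. A path realizing $H(x,\eps/2,\rho')$ is $D$-free and meets $\partial D$, so its endpoint on $\partial\B(x,\eps/2)$ belongs to $G_D$. This gives (\ref{down}).

On $H(0,\eps,1)$, no loop contained in the ring $\{\eps<|z|<1\}$ surrounds the origin. The path can therefore be extended radially to $0$, and $A_\eps$ occurs.

Finally, let $E$ be the event that no loop of $\Gamma$ meets both $\overline\B(0,\eps)$ and $\C\setminus\B(0,R\eps)$. On $L(0,\eps)$, such a loop and its interior would have points on both sides of $\ell$, so it would cross $\ell$. Hence $P(E)\ge b$. The events $E$ and $A_\eps$ involve disjoint sets of loops and are independent. When both occur, each loop of $\Gamma_\U$ lies either in the ring or in $\B(0,R\eps)$. The path given by $A_\eps$ is then $\U$-free after its last visit to $\partial\B(0,R\eps)$. Thus $bP(A_\eps)\le q(R\eps)$.
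\end{proof}

\begin{corollary}\label{upper}
Almost surely, $\dim G_D\le\max(2-\alpha,0)$.
\end{corollary}

\begin{proof}
Let $S\subset D$ be compact, $\rho=d(S,\partial D)$ and $s>\max(2-\alpha,0)$. Cover $S$ by $O(\eps^{-2})$ disks of radius $\eps$ centered in $S$, and let $N_\eps$ be the number of them that meet $G_D$. By (\ref{up}), $E(\eps^sN_\eps)=O(\eps^{s-2}q(\eps/\rho))\to0$. By Fatou's lemma, $G_D\cap S$ almost surely has zero $s$-dimensional Hausdorff measure. To conclude, exhaust $D$ by countably many sets $S$.
\end{proof}

\subsection{Second moment estimates for the disk}

In this subsection, $G=G_\U$ and we suppose that $\alpha<2$. For $|x|\le1/2$ and $\eps\le1/2$, (\ref{down}) with $\rho'=2$ gives
\begin{equation}\label{first}
P(d(x,G)<\eps)\ge q(\eps/4)>0 .
\end{equation}
The key point is that for suitable values of $\eps$, the two-point function is controlled by the square of this same quantity.

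\begin{lemma}\label{two}
For each $\theta>0$, there are a constant $k$ and a sequence $\eps_n\to0$ in $(0,1/2]$ such that for all $n$ and all distinct $x,y\in\overline\B(0,1/2)$,
$$P\bigl(d(x,G)<\eps_n,\ d(y,G)<\eps_n\bigr)\le k\,q(\eps_n/4)^2\,|x-y|^{-\alpha-3\theta}.$$
\end{lemma}

\begin{proof}
The function $\phi(t)=q(t)/t^{\alpha+\theta}$ is bounded on each interval $[1/n,1]$ and tends to infinity as $t\to0$. Pick $t_n\in[1/n,1]$ with $2\phi(t_n)\ge\sup_{[1/n,1]}\phi$. Then $\phi(t_n)\to\infty$, so $t_n\to0$. Set $\eps_n=4t_n$, and discard the finitely many terms that exceed $1/2$. For $\eps=\eps_n$ and $r\in[\eps,1]$, the inequality $\phi(\eps/r)\le2\phi(\eps/4)$ reads
\begin{equation}\label{record}
q(\eps/r)\le2\,(4/r)^{\alpha+\theta}\,q(\eps/4).
\end{equation}

Now let $z=(x+y)/2$ and $r=\max(\eps,|x-y|/2)\le1/2$. If $d(x,G)<\eps$ and $d(y,G)<\eps$, then $d(z,G)<2r$. By (\ref{up}), the three events
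$$H(x,\eps,r),\qquad H(y,\eps,r),\qquad H(z,2r,1/2)$$
then occur. They are independent. Indeed, if $r=\eps$, the first two are sure. Otherwise $\B(x,r)$ and $\B(y,r)$ are disjoint subsets of $\B(z,2r)$, and (\ref{local}) applies. The probability to be estimated is therefore at most $q(\eps/r)^2q(4r)$.

By Lemma~\ref{exponent}, $q(4r)$ is at most a constant times $r^{\alpha-\theta}$. Together with (\ref{record}), this bounds $q(\eps/r)^2q(4r)$ by a constant times $q(\eps/4)^2r^{-\alpha-3\theta}$. It only remains to recall that $r\ge|x-y|/2$.
\end{proof}

\begin{lemma}\label{lower}
Let $0<s<2-\alpha$, and let $S=\overline\B(0,\delta)$ with $0<\delta\le1/2$. Then $\dim(G\cap S)\ge s$ with positive probability.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $s+\alpha+3\theta<2$, and take $\eps_n$ from Lemma~\ref{two}. Let $M_n$ be the area of $K_n=\{x\in S:\ d(x,G)<\eps_n\}$, and put
$$I_n=\int_{K_n}\int_{K_n}\frac{d^2x\,d^2y}{|x-y|^s},\qquad X_n=\frac{M_n^2}{I_n}$$
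(with $X_n=0$ if $M_n=0$). Since $|S|\le1$, we have $X_n\le1$. By (\ref{first}) and Lemma~\ref{two},
$$E(M_n)\ge\pi\delta^2q(\eps_n/4)\qquad\hbox{and}\qquad E(I_n)\le k'q(\eps_n/4)^2,$$
where $k'=k\int_S\int_S|x-y|^{-s-\alpha-3\theta}\,d^2x\,d^2y<\infty$. The Cauchy--Schwarz inequality gives
$$E(X_n)\ge E(M_n)^2/E(I_n)\ge\pi^2\delta^4/k'.$$
By Fatou's lemma applied to $1-X_n$, the variable $X=\limsup X_n$ is positive with positive probability.

Consider any countable cover of $G\cap S$ by open disks $V_i$. The set $S\setminus\cup_iV_i$ is a compact subset of $\U$ that avoids the relatively closed set $G$, so it is at positive distance from $G$. Hence for large $n$, the disks $V_i$ cover $K_n$. Split $K_n$ into disjoint Borel pieces, the $i$-th being contained in $V_i$ and having area $m_i$. Keeping in $I_n$ only the pairs of points that lie in the same piece, we get $I_n\ge\sum_im_i^2|V_i|^{-s}$. By Cauchy--Schwarz again,
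$$M_n^2=\Bigl(\sum_im_i\Bigr)^2\le I_n\sum_i|V_i|^s .$$
Thus $\sum_i|V_i|^s\ge X$ for every such cover, and $\dim(G\cap S)\ge s$ whenever $X>0$.
\end{proof}

\subsection{A 0-1 law for general domains}\label{zeroone}

We return to a general bounded simply connected domain $D$. Recall that a loop contained in $D$ has its interior in $D$.

For $\eta>0$, define $G^\eta\subset G_D$ in the same way as $G_D$, but using only paths that stay within distance $\eta$ of $\partial D$. As $\eta\downarrow0$, $\dim G^\eta$ decreases to a limit $\Delta\le\dim G_D$. For each $r>0$, only finitely many loops of $\Gamma_D$ have diameter greater than $r$, and their interiors are at positive distance from $\partial D$. Deleting them leaves $G^\eta$ unchanged for small $\eta$, and so leaves $\Delta$ unchanged. By Kolmogorov's $0$--$1$ law, $\Delta$ is almost surely constant.

Given $\eta$, choose $x\in D$ with $u=d(x,\partial D)$ so small that $(R+1)u<\eta$ and $2Ru<|D|$. Write $B=\B(x,u)\subset D$ and $B'=\B(x,Ru)$.

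\begin{lemma}\label{circuit}
On the event $L(x,u)$, the carpet $G_D$ contains a non-trivial arc, and $G_{B'}\cap B\subset G^\eta$.
\end{lemma}

\begin{proof}
Let $\ell$ be the loop provided by $L(x,u)$. Its interior contains $\overline B$, hence a point of $\partial D$, so $\ell\not\subset D$. On the other hand $\ell$ meets $D$, because $D$ is connected and has points on both sides of $\ell$. Therefore $\ell$ meets $\partial D$.

Next, $\ell$ is $D$-free. Indeed, suppose that $\gamma\in\Gamma_D$ and that $O(\gamma)$ meets $\ell$. Then $O(\gamma)$ meets the connected set $O(\ell)$, while $\gamma$ avoids $O(\ell)$ since the two loops do not cross. This forces $O(\ell)\subset O(\gamma)\subset D$, which is false. It follows that $\ell\cap D\subset G_D$, and this is the first claim.

Now take a $B'$-free path from a point of $B$ to $\partial B'$, and stop it when it first hits $\ell$. Suppose that the stopped path meets $O(\gamma)$ for some $\gamma\in\Gamma_D$. The connected set $O(\gamma)$ avoids $\ell$, so it lies in $O(\ell)$. But then $\gamma\in\Gamma_{B'}$, a contradiction. The stopped path is thus $D$-free, and we can continue it along $\ell$ until it reaches $\partial D$. The result is a $D$-free path that stays in $B'$, hence within distance $\eta$ of $\partial D$. This proves the second claim.
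\end{proof}

By the first claim, $\dim G_D\ge1$ with probability at least $b$. Corollary~\ref{upper} then shows that $\alpha\le1$.

Fix $s\in(0,2-\alpha)$. By invariance and Lemma~\ref{lower} with $\delta=1/(2R)$, the event $\{\dim(G_{B'}\cap B)\ge s\}$ has a probability $p>0$ that does not depend on $x$ or $u$. Both this event and $L(x,u)$ are decreasing, so the FKG-Harris inequality and the second claim give
$$P(\dim G^\eta\ge s)\ge bp\qquad\hbox{for every }\eta>0.$$
Letting $\eta\downarrow0$, we get $P(\Delta\ge s)\ge bp>0$. Since $\Delta$ is constant, $\dim G_D\ge\Delta\ge s$ almost surely. Letting $s\uparrow2-\alpha$ and combining this with Lemmas~\ref{exponent} and~\ref{one} and Corollary~\ref{upper}, we obtain the result of Nacu and Werner:

\begin{Theorem}\label{main}
Under the subcriticality assumption, there exists $\alpha\in(0,1]$ such that $P(A_\eps)=\eps^{\alpha+o(1)}$ as $\eps\to0$, and such that for every bounded simply connected domain $D$:
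\begin{itemize}
\item $P(d(x,G_D)<\eps)=\eps^{\alpha+o(1)}$, locally uniformly in $x\in D$.
\item Almost surely, $\dim G_D=2-\alpha$.
\end{itemize}
\end{Theorem}

By the first item, the mean number of disks of radius $\eps$ needed to cover the part of the carpet that lies in a given closed disk of $D$ is $\eps^{-(2-\alpha)+o(1)}$. So $2-\alpha$ is indeed the expectation dimension.

\subsection{Consequences}

The approximate carpet $C$ of \cite{NW} is the set of $y\in D$ that can be joined to $\partial D$, for every $\eps>0$, by a path avoiding the interiors of the loops of $\Gamma_{D\setminus\B(y,\eps)}$. It contains $G_D$. If $\B(x,\rho)\subset D$ and $2\eps<\rho$, then $C$ meets $\B(x,\eps)$ with probability at most $P(A_{2\eps/\rho})$. The proof of Corollary~\ref{upper} therefore applies to $C$, and $\dim C=2-\alpha$ almost surely as well.

For the soup of outer boundaries of Brownian loops, Theorem~\ref{main} can be combined with \cite{SW} and \cite{SSW} exactly as in \cite[Section 4.5]{NW}. One recovers the almost sure dimension $2-(3\kappa-8)(8-\kappa)/(32\kappa)$ of the CLE$_\kappa$ carpet for $8/3<\kappa\le4$.

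\end{document}
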